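\documentclass[11pt]{amsart}
\usepackage[margin=30mm]{geometry}
\usepackage{amsmath,amssymb,mathtools,enumerate}
\usepackage[colorlinks=true]{hyperref}

\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bN}{\bar N}
\newcommand{\bL}{\bar L}
\newcommand{\bt}{\bar\theta}
\newcommand{\bc}{\bar\chi}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\Si}{\Sigma}
\newcommand{\ep}{\varepsilon}
\newcommand{\del}{\partial}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Rc}{Rc}
\DeclareMathOperator{\Sc}{Sc}

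\title[STCMC foliations beyond the loss of stability]{Foliations of null cones by surfaces of constant spacetime mean curvature beyond the loss of stability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Null geometry; Spacetime mean curvature; MOTS; Foliation; Prescribed curvature.}

\begin{document}

\begin{abstract}
Lambert and Scheuer showed that a null cone on a stable marginally outer trapped surface (MOTS) is foliated by surfaces of constant spacetime mean curvature until the leaves escape, their curvature blows up, or they lose stability. In all dimensions and for arbitrary spacetimes, we prove that the curvature stays bounded on compact sets, that the foliation passes through marginally stable leaves, and that weak stability of the MOTS suffices. We also solve the prescribed curvature problem assuming only barriers, and we determine the range of curvatures that occur, with a sharp upper bound under the dominant energy condition in four dimensions. Cones close to the Schwarzschild cone are foliated from the MOTS to null infinity, whereas some asymptotically flat vacuum cones on a stable MOTS have no global foliation.
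\end{abstract}

\maketitle

\section{Introduction}

A closed spacelike surface of codimension two in a spacetime $(\bar M^{n+2},\bar g)$ has two null expansions $\theta$ and $\bt$. If one of them vanishes, the surface is a marginally outer trapped surface (MOTS), the usual quasi-local model of a horizon. Following a proposal of Tod \cite{Tod}, Bourni--Moore \cite{BM} located weak MOTS by a flow in a spacelike slice, and Roesch--Scheuer \cite{RS} found smooth ones by a flow in a null hypersurface. MOTS belong to the larger class of surfaces of \emph{constant spacetime mean curvature} ($\la$-STCMC surfaces), for which
\[|\vec H|^2=2\theta\bt=\la\]
is constant. Cederbaum--Sakovich \cite{CS} used these surfaces to foliate asymptotically flat initial data sets, in the spirit of Huisken--Yau \cite{HY}.

In a null cone, STCMC foliations are known at the two ends. Near infinity, Kr\"oncke--Wolff \cite{KW1,KW2} proved existence and uniqueness in asymptotically Schwarzschildean cones. Near a stable MOTS, Lambert--Scheuer \cite[Thm.~1.1]{LS} constructed a unique foliation by stable $\la$-STCMC surfaces, with $\la$ in a maximal interval $[0,\sigma)$. They showed that, as $\la\to\sigma$,
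\begin{enumerate}[(a)]
\item the foliation leaves every compact set, or
\item the second fundamental form of the leaves blows up, or
\item the leaves converge to a smooth surface which is not stable.
\end{enumerate}
They exclude (b) under pinching conditions on the shear and the Ricci curvature, in general only up to a certain affine distance from the MOTS \cite[Rem.~5.4]{LS}. They also observe that in the Schwarzschild cone the foliation goes on after (c) has occurred. This paper is concerned with the resulting question:
\begin{center}
How far does the STCMC foliation issuing from a MOTS extend?
\end{center}

\subsection*{Main results}

Throughout, $n\ge2$ and $\bN=[0,\Lambda)\times\Si_0$ is a null cone on a closed connected surface $\Si_0$. Thus $\bL=\del_s$ is a future-directed affine null generator with expansion $\bt>0$. A \emph{section} is a smooth graph over $\Si_0$. An STCMC section is \emph{stable}, \emph{marginally stable} or \emph{unstable} if the principal eigenvalue of its stability operator is positive, zero or negative, and it is \emph{weakly stable} in the first two cases. Stability has the same meaning as in \cite{LS}. Details, including the definition of asymptotic flatness, are in Section~\ref{sec:null}.

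\begin{thm}\label{thm:main}
Let $\bN$ be a null cone on a weakly stable MOTS $\Si_0$. Then a future neighbourhood of $\Si_0$ has a smooth, strictly increasing foliation $(\Si_t)_{0\le t<T}$ by $\la(t)$-STCMC sections with the following properties.
\begin{enumerate}[(i)]
\item $\Si_t$ is stable, marginally stable or unstable according as $\la'(t)$ is positive, zero or negative.
\item Either the foliation leaves every compact subset of $\bN$, or $\Si_t$ converges smoothly to an unstable STCMC section as $t\to T$.
\item If $\Si_0$ is stable and $\bN$ is asymptotically flat, then there is a first marginally stable leaf $\Si_{t_1}$, with $0<t_1<T$.
\item Each leaf has a neighbourhood in $\bN$ in which every STCMC section is a leaf. If $\la$ is non-decreasing on $[0,t']$, then every STCMC section contained in $\bigcup_{t\le t'}\Si_t$ is a leaf.
\end{enumerate}
\end{thm}

\begin{remark}
For a stable MOTS, the foliation of \cite{LS} is the initial segment on which $\la'>0$. By (ii), alternative (b) can be deleted without any hypothesis. In case (c) the limit is an interior leaf of a strictly larger smooth foliation. By (iii), only case (c) occurs in asymptotically flat cones. Weak stability cannot be dropped (Remark~\ref{rem:unstable}). We also obtain a necessary and sufficient condition for a local foliation with $\la>0$ (Corollary~\ref{cor:outermost}).
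\end{remark}

The gradient bounds of \cite{LS} come from the maximum principle, which is the source of the pinching conditions. We use instead that the equation is uniformly elliptic on compact subsets of $\bN$ and has quadratic growth in the gradient, so that the classical H\"older estimate of Ladyzhenskaya--Solonnikov--Ural'tseva \cite{LSU} applies. To pass a marginally stable leaf we treat $\la$ as an unknown, as in Crandall--Rabinowitz \cite{CR} and Galloway \cite{Gal}. Part (iii) follows from a blow-up analysis at null infinity.

The same estimates remove every hypothesis except the barriers from \cite[Thm.~1.2]{LS}. For MOTS between barriers under further assumptions, see \cite{AH,RS}.

\begin{thm}\label{thm:flow}
Let $\bN$ be a null cone and $\rho\in C^\infty(\bN)$. Suppose that the section $\Si^+$ lies above the section $\Si^-$, that $|\vec H|^2\le\rho$ on $\Si^-$ and that $|\vec H|^2\ge\rho$ on $\Si^+$. Then the flow
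\begin{equation}\label{eq:flow}
\dot x=\frac{\rho-|\vec H|^2}{2\bt}\,\bL
\end{equation}
starting from $\Si^+$ or from $\Si^-$ exists for all times, stays between $\Si^-$ and $\Si^+$, and converges smoothly to a section with $|\vec H|^2=\rho$.
\end{thm}

The next theorem describes the STCMC sections beyond the foliated region. Put
\[\la^*=\sup_{\Si}\min_{\Si}|\vec H|^2,\]
where $\Si$ ranges over all sections of $\bN$. Then $\sigma\le\la^*$, and no $\la$-STCMC section has $\la>\la^*$. We call a MOTS $\Si_0$ \emph{locally outermost} if some neighbourhood of it in $\bN$ contains no other section with $|\vec H|^2\le0$ everywhere. Stable MOTS have this property.

\begin{thm}\label{thm:range}
Let $\bN$ be a null cone on a MOTS $\Si_0$, not necessarily stable.
\begin{enumerate}[(i)]
\item For every $\la\in(0,\la^*)$ there is a $\la$-STCMC section $\Gamma_\la$ which lies below every section with $|\vec H|^2\ge\la$. The $\Gamma_\la$ are strictly increasing in $\la$, weakly stable, and stable for almost every $\la$. If $\bN$ is asymptotically flat, then $\la^*<\infty$ and there is a $\la^*$-STCMC section.
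\item If $n=2$ and the dominant energy condition holds along $\bN$, then
\[\la^*\,|\Si_0|\le\frac{64\pi}{27}.\]
Equality holds in the Schwarzschild cone, where $\sigma=\la^*$.
\item Let $\Si_0$ be locally outermost, and let $\mathcal Z$ consist of $\Si_0$ and all STCMC sections with $\la>0$, in the $C^\infty$ topology. Then the connected component of $\Si_0$ in $\mathcal Z$ leaves every compact subset of $\bN$ or accumulates at a second MOTS.
\end{enumerate}
\end{thm}

The $\Gamma_\la$ correspond to the minimal solutions of semilinear eigenvalue problems \cite{CR}, and (iii) uses the degree argument of Rabinowitz \cite{Rab}. Part (ii) adapts Bray's proof \cite{Bray} of the monotonicity of the Hawking mass along isoperimetric surfaces. Lower bounds for the Hawking mass of a single surface, under other notions of stability, are found in \cite{PD,Wolff}.

It remains to decide whether the foliation fills the whole cone. Consider $\bN=[1,\infty)\times\bS^2$ with affine parameter $r$, and let $g_r$, $\zeta$, $\theta$ be the metric, torsion and transversal expansion of the $r$-slices. The Schwarzschild cone of mass $\frac12$ has $g_r=r^2\hat g$, $\zeta=0$ and $r\theta=1-r^{-1}$, where $\hat g$ is the round metric. We write $|\cdot|_k$ for the sum of the $\hat g$-norms of the derivatives $(r\del_r)^i\hat D^j$ with $i+j\le k$.

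\begin{thm}\label{thm:global}
\begin{enumerate}[(i)]
\item There is $\ep>0$ with the following property. If $\bN=[1,\infty)\times\bS^2$ is a null cone on the MOTS $\{r=1\}$ and
\begin{equation}\label{eq:close}
|r^{-2}g_r-\hat g|_3+|\zeta|_2+|r\theta-1+r^{-1}|_2\le\ep r^{-1},
\end{equation}
then all of $\bN$ is smoothly foliated by STCMC sections.
\item For every $R>1$ there is an asymptotically flat null cone $\bN=[1,\infty)\times\bS^2$ on a stable MOTS which carries the Schwarzschild data for $r\le R$ and is not a disjoint union of STCMC sections. The ambient spacetime is vacuum along $\bN$ and on its future side.
\end{enumerate}
\end{thm}

\begin{remark}
In contrast to \cite{KW1}, part (i) needs smallness. On the other hand it reaches down to the MOTS, and it allows deviations from Schwarzschild which decay only as fast as the mass term. The example in (ii) is a short pulse of shear.
\end{remark}

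\section{Graphs in null cones}\label{sec:null}

\subsection*{Spacelike graphs}
We use the conventions of \cite{LS}. Let $\bc(X,Y)=\langle\bar D_X\bL,Y\rangle$ be the second fundamental form of $\bN$, with trace $\bt$. The metrics of the $s$-slices satisfy $\del_sg_s=2\bc$. Let $L$ be the null normal of the slices with $\langle L,\bL\rangle=1$, let $\theta$ be its expansion, and let $\zeta(X)=\langle\bar D_X\bL,L\rangle$. For a general section the corresponding objects are called $\nu$, $H$ and $\tau$. We identify a section with its graph function $\om$ and write
\[\cH(\om)=|\vec H|^2=2\bt H.\]
A smooth family $\om_t$ is \emph{strictly increasing} if $\del_t\om_t>0$.

We fix a point $z_0\in\Si_0$ and a metric $\hat g$ on $\Si_0$, with connection $\hat D$. Since $\Si_0$ is compact, the generators can be prolonged slightly into the past with $\bt>0$. Local arguments near $\Si_0$ take place in this prolonged cone.

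The trace of the formula for the Hessian of $\om$ in \cite[Sec.~2]{LS}, see also \cite[Sec.~2]{KW2}, is
\[H=-\Delta\om+\tfrac12\bt|\nabla\om|^2-2\zeta^i\om_i+\theta,\]
where $\Delta$ and $\nabla$ belong to the induced metric $g_{ij}(\om(z),z)$. Let $\Xi$ be the difference of the connections of $g_s$ and $\hat g$. Expanding the Laplacian gives
\begin{equation}\label{eq:H}
H=-g^{ij}(\hat D_{ij}\om-\Xi^k_{ij}\om_k)+(2\bc^{ij}-\tfrac12\bt g^{ij})\om_i\om_j-2\zeta^i\om_i+\theta .
\end{equation}
All coefficients are smooth on $\bN$ and are evaluated at $(\om(z),z)$. The formula is local and holds for every choice of affine parameter.

\begin{lemma}[cf.\ {\cite[Lemma~4.3]{LS}}]\label{lem:comp}
Suppose that $\om_1\le\om_2$, with equality at $z$. Then $\cH(\om_2)\le\cH(\om_1)$ at $z$. If also $\cH(\om_2)\ge\cH(\om_1)$ everywhere, then $\om_1=\om_2$.
\end{lemma}

\begin{proof}
The first claim is read off from \eqref{eq:H}. In the second case $\om_2-\om_1$ is a non-negative supersolution of a linear elliptic equation and has a zero, so the strong maximum principle applies.
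\end{proof}

\begin{defn}\label{def:AF}
The cone $\bN$ is \emph{asymptotically flat} if $\Lambda=\infty$ and there are an affine parameter $r=a(z)s+b(z)\ge1$ with $a>0$, a metric $\gamma_\infty$ on $\Si_0$ and $\delta>0$ such that the data of the $r$-slices, taken with respect to $\bL=\del_r$, satisfy
\[r^\delta|r^{-2}g_r-\gamma_\infty|_2+|\zeta|_1+|r\theta|_1\le C.\]
\end{defn}

This includes the asymptotics of \cite{KW1,KW2}. Put $\gamma=r^{-2}g_r$. For a graph $r=\om=e^u$, equation \eqref{eq:H} becomes
\begin{equation}\label{eq:log}
\om H=-\gamma^{ij}\hat D_{ij}u+q^{ij}u_iu_j+b^iu_i+r\theta,
\end{equation}
where
\begin{equation}\label{eq:coeff}
\begin{gathered}
q^{ij}=2r\bc^i_k\gamma^{kj}-(1+\tfrac12r\bt)\gamma^{ij},\qquad b^k=\gamma^{ij}\Xi^k_{ij}-2\gamma^{kj}\zeta_j,\\
r\bc^i_j=\delta^i_j+\tfrac12\gamma^{ik}\,r\del_r\gamma_{kj}.
\end{gathered}
\end{equation}
Evaluating \eqref{eq:log} at a minimum of $u$ shows that in an asymptotically flat cone
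\begin{equation}\label{eq:finite}
\la^*\le\sup_{\bN}2\theta\bt<\infty.
\end{equation}

\subsection*{The stability operator}
Let $\Sc$ be the scalar curvature of a section and $\bar G$ the Einstein tensor of $\bar g$. For a variation $f\bL$, \cite[Lemma~3.3]{LS} and the traced Gauss equation give
\begin{equation}\label{eq:var}
\dot H=-\Delta f-2\tau(\nabla f)+f\big(\tfrac12\Sc-H\bt-\dv\tau-|\tau|^2+\bar G(\bL,\nu)\big).
\end{equation}
By the Raychaudhuri equation $\bL\bt=-|\bc|^2-\overline{\Rc}(\bL,\bL)$, the linearisation of $\cH$ at a $\la$-STCMC section is $J=2\bt\cL$, where
\begin{equation}\label{eq:L}
\begin{gathered}
\cL f=-\Delta f-2\tau(\nabla f)+Bf,\\
B=\tfrac12\Sc-\dv\tau-|\tau|^2+\bar G(\bL,\nu)-\frac\la2\Big(1+\frac{|\bc|^2+\overline{\Rc}(\bL,\bL)}{\bt^2}\Big);
\end{gathered}
\end{equation}
compare \cite[Sec.~3]{Wolff}. By \cite[Sec.~4]{AMS}, $\cL$ has a real, simple principal eigenvalue $\mu$, and there are positive functions $\varphi,\varphi^*$ with $\cL\varphi=\mu\varphi$ and $\cL^*\varphi^*=\mu\varphi^*$. Pairing with $\varphi^*$ shows that
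\begin{equation}\label{eq:sign}
\text{if $f>0$ and $Jf$ is everywhere positive, zero or negative, then so is $\mu$.}
\end{equation}
Hence $\mu>0$ is the stability condition of \cite[Def.~4.1]{LS}. It also follows that the sign of $\mu$ does not depend on the affine parameter, and that instability is an open condition in $C^2$.

\begin{defn}
An STCMC section is \emph{regular} if the space $\{f\colon Jf\text{ is constant}\}$ is one-dimensional and is spanned by a positive function.
\end{defn}

\begin{lemma}\label{lem:regular}
Weakly stable STCMC sections are regular.
\end{lemma}

\begin{proof}
Let $\mu=0$ and $Jf=c$. Pairing $\cL f=c/(2\bt)$ with $\varphi^*$ gives $c=0$, so $f\in\R\varphi$.

Let $\mu>0$ and $Jf\ge0$. If $m=\min f/\varphi$ were negative, then $f-m\varphi\ge0$ would have a zero, although $J(f-m\varphi)>0$. This is impossible, so $f\ge0$. Thus $J$ is injective, hence invertible, and $f=J^{-1}1\ge0$. This function has no zero, since $Jf\le0$ at a zero.
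\end{proof}

\section{A priori estimates}\label{sec:est}

\subsection{Estimates on compact sets}
Let $Q_\varrho=B_\varrho\times(-\varrho^2,0]\subset\R^n\times\R$. The following lemma belongs to the classical theory of \cite[Ch.~V]{LSU}. We include its short reduction to the H\"older estimate.

\begin{lemma}\label{lem:grad}
Let $v$ be a smooth function on $Q_1$ with values in an interval $I\subset[-C_0,C_0]$, and suppose that
\[|\del_tv-a^{ij}(v,y)v_{ij}|\le C_0(1+|Dv|^2).\]
Assume that on $I\times B_1$ the symmetric matrix $(a^{ij})$ is $C_0$-Lipschitz with eigenvalues in $[C_0^{-1},C_0]$. Then $v$ and $Dv$ are bounded in $C^{\alpha,\alpha/2}(Q_{1/2})$. The exponent $\alpha$ and the bound depend only on $n$ and $C_0$.
\end{lemma}

\begin{proof}
We have $|\del_tv-\del_i(a^{ij}v_j)|\le C(1+|Dv|^2)$. For bounded solutions of such an inequality, \cite[Ch.~V, Thm.~1.1]{LSU} gives an interior H\"older estimate which depends only on $n$, the ellipticity, $C$ and $\sup|v|$. No smallness is required. Thus $v$ is bounded in $C^{\alpha,\alpha/2}(Q_{3/4})$.

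Let $d(y,t)=\frac34-\max(|y|,|t|^{1/2})$. Let $P$ maximise $d\,|Dv|$ on $\overline{Q}_{3/4}$ and put $M=|Dv(P)|$. Suppose that $d(P)M>2$. On $Q_1$ the function
\[w(y,t)=v\big(P+(y/M,t/M^2)\big)-v(P)\]
satisfies $|Dw|\le2$, $|Dw(0)|=1$ and $|w|\le CM^{-\alpha}$. It solves a linear parabolic equation with bounded right hand side and uniformly H\"older leading coefficients. The interior $W^{2,1}_p$ estimate \cite[Ch.~VII]{Lieb} with $p>n+2$ bounds a H\"older norm of $Dw$ on $Q_{1/2}$. As $|Dw(0)|=1$, the oscillation of $w$ is bounded below, and so $M\le C$. Hence $d\,|Dv|\le C$ in every case. The $W^{2,1}_p$ estimate for $v$ now gives the claim.
\end{proof}

\begin{prop}\label{prop:compact}
The STCMC sections contained in a given compact subset of the cone form a compact subset of $C^\infty(\Si_0)$. In particular, the $C^0$ and $C^\infty$ topologies agree on the set of STCMC sections.
\end{prop}

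\begin{proof}
By \eqref{eq:H}, $\la\le2\theta\bt$ at a minimum of $\om$ and $\la\ge2\theta\bt$ at a maximum, so $\la$ is bounded. By \eqref{eq:H} again, Lemma~\ref{lem:grad} applies in local coordinates to the equation $H=\la/(2\bt)$. This bounds $\om$ in $C^{1,\alpha}$, and Schauder theory bounds all higher derivatives.
\end{proof}

\subsection{A height estimate in asymptotically flat cones}

\begin{prop}\label{prop:height}
Let $\bN$ be asymptotically flat and $\la_0>0$. Then one compact subset of $\bN$ contains all weakly stable $\la$-STCMC sections with $\la\ge\la_0$.
\end{prop}

\begin{proof}
Suppose that $r=\om_k$ are such sections, with curvatures $\la_k$, and that $R_k=\max\om_k=\om_k(z_k)\to\infty$. By \eqref{eq:finite} we may assume $\la_k\to\la>0$ and $z_k\to z_\infty$. Take a chart in which $\gamma_\infty(z_\infty)$ is Euclidean, and put
\[u_k(y)=\log\om_k(z_k+y/R_k)\ge0,\qquad v_k=u_k-\log R_k\le0=v_k(0).\]
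By \eqref{eq:log}, on any given ball and for large $k$, the function $v=v_k$ solves
\begin{equation}\label{eq:resc}
-\gamma^{ij}v_{ij}+q^{ij}v_iv_j+R_k^{-1}b^iv_i+R_k^{-2}r\theta-\frac{\la_k}{2r\bt}e^{2v}=0.
\end{equation}
Here $b$ has absorbed the Christoffel symbols of $\hat g$. By \eqref{eq:coeff}, on all of $\bN$,
\begin{equation}\label{eq:decay}
|q+\tfrac{n-2}2\gamma^{-1}|_1+|r\bt-n|_1\le Cr^{-\delta},\qquad |b|_1+|r\theta|_1+(r\bt)^{-1}\le C.
\end{equation}

\emph{Step 1: $v_k$ is locally bounded.} By \eqref{eq:resc} and \eqref{eq:decay}, $u=u_k$ satisfies
\[\big|\gamma^{ij}u_{ij}+\tfrac{n-2}2\gamma^{ij}u_iu_j\big|\le C_1e^{-\delta u}\gamma^{ij}u_iu_j+C|Du|+C.\]
Define $\Phi_\pm$ on $[0,\infty)$ by $\Phi_\pm(0)=1$ and
\[\Phi_\pm'(u)=\exp\big(\tfrac{n-2}2u\mp C_1\delta^{-1}e^{-\delta u}\big).\]
Then $\Phi_\pm''/\Phi_\pm'=\frac{n-2}2\pm C_1e^{-\delta u}$, so $U_\pm=\Phi_\pm(u)$ satisfies
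\begin{equation}\label{eq:U}
\pm\gamma^{ij}\del_{ij}U_\pm\ge-C|DU_\pm|-C\Phi_\pm'(u).
\end{equation}
We apply the local maximum principle and the weak Harnack inequality \cite[Thms.~9.20 and 9.22]{GT}, with a common exponent $p>0$, on a ball $B$ centred at $0$. The constants depend on $B$ but not on $k$.

If $n\ge3$, then $\Phi_\pm$ and $\Phi_\pm'$ are all comparable to $e^{(n-2)u/2}$. So $U_+$ is a subsolution and $U_-$ a supersolution of homogeneous linear equations with bounded coefficients. Hence
\[U_+(0)\le C\|U_+\|_{L^p(B)}\le C\|U_-\|_{L^p(B)}\le C\inf_BU_-,\]
which gives $v_k\ge-C$ on $B$.

If $n=2$, then $\Phi_\pm'$ is comparable to $1$, and both functions $W_\pm=\Phi_\pm(\log R_k)-U_\pm$ are comparable to $-v_k\ge0$. By \eqref{eq:U}, $W_+$ is a supersolution and $W_-$ a subsolution of linear equations with bounded coefficients and bounded right hand sides. As $W_+(0)=0$,
\[\sup_BW_-\le C\|W_-\|_{L^p(2B)}+C\le C\|W_+\|_{L^p(2B)}+C\le C.\]

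\emph{Step 2: the limit.} By Lemma~\ref{lem:grad} and Schauder theory, a subsequence of $v_k$ converges in $C^2_{\rm loc}(\R^n)$ to a function $v$. By Step 1, $r\to\infty$ locally uniformly along the graphs. Thus $v$ solves $-\Delta v-\frac{n-2}2|Dv|^2=\frac\la{2n}e^{2v}$ and is smooth. Let $L_k$ be the linearisation of \eqref{eq:resc} at $v_k$. By \eqref{eq:decay} and Definition~\ref{def:AF}, its coefficients converge locally uniformly to those of
\[L_\infty f=-\Delta f-(n-2)Dv\cdot Df-\tfrac\la ne^{2v}f.\]
Since $L_kf$ is $J(\om_kf)$ times a positive function, weak stability provides $f_k>0$ with $L_kf_k\ge0$.

\emph{Step 3: the limit is unstable.} The operator $L_\infty$ is symmetric for the weight $e^{(n-2)v}$. Suppose that its quadratic form were non-negative. Testing with $\xi^{n/2}$, where $\xi\ge0$ is Lipschitz with compact support, would give
\[\frac\la n\int(e^v\xi)^n\le\frac{n^2}4\int(e^v\xi)^{n-2}|D\xi|^2.\]
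By H\"older's inequality, $\int(e^v\xi)^n\le C\int|D\xi|^n$. This is absurd, because logarithmic cut-offs with $\xi=1$ on $B_1$ make the right hand side arbitrarily small.

So on some ball $B$ the first Dirichlet eigenfunction $\psi_0>0$ satisfies $L_\infty\psi_0=-\kappa\psi_0$ with $\kappa>0$. Solve $-\Delta\eta-(n-2)Dv\cdot D\eta=1$ in $B$ with $\eta=0$ on $\del B$, and put $\psi=\psi_0-\ep\eta$. For small $\ep>0$, the function $\psi$ is positive somewhere and
\[L_\infty\psi=-\kappa\psi_0-\ep+\ep\tfrac\la ne^{2v}\eta<0\quad\text{on }\overline B.\]
Then $L_k\psi<0$ on $\overline B$ for large $k$. With $c=\max_{\overline B}\psi/f_k>0$, the function $cf_k-\psi\ge0$ has an interior zero, although $L_k(cf_k-\psi)>0$. This is a contradiction.
\end{proof}

\section{Continuation of the foliation and proof of Theorem~\ref{thm:main}}\label{sec:fol}

\begin{prop}\label{prop:local}
Let $\om_*$ be a regular STCMC section and $t_*=\om_*(z_0)$. For $t$ near $t_*$ there is a smooth, strictly increasing family $\om_t$ of regular $\la(t)$-STCMC sections with $\om_{t_*}=\om_*$ and $\om_t(z_0)=t$. Every STCMC section sufficiently $C^0$-close to $\om_*$ belongs to this family.
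\end{prop}

\begin{proof}
Consider the map $(\om,\la)\mapsto(\cH(\om)-\la,\om(z_0))$ from an open subset of $C^{2,\alpha}\times\R$ to $C^{\alpha}\times\R$. Its derivative
\begin{equation}\label{eq:deriv}
(f,c)\mapsto(Jf-c,f(z_0))
\end{equation}
is Fredholm of index zero. At $\om_*$ it is injective by regularity. So the map is a local diffeomorphism there, and we let $(\om_t,\la(t))$ be the preimage of $(0,t)$. By elliptic regularity and the same argument in $C^{k,\alpha}$, the family is smooth in $(t,z)$. Differentiation gives
\begin{equation}\label{eq:lapse}
J\del_t\om_t=\la'(t),\qquad\del_t\om_t(z_0)=1.
\end{equation}
Thus $\del_t\om_t>0$ at $t_*$, and hence nearby. As \eqref{eq:deriv} remains invertible, the nearby $\om_t$ are regular. By Proposition~\ref{prop:compact}, an STCMC section which is $C^0$-close to $\om_*$ is $C^{2,\alpha}$-close to it. This proves the last claim.
\end{proof}

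\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:local}, the regular sections of the prolonged cone form a one-dimensional manifold, on which $\om\mapsto\om(z_0)$ is a local diffeomorphism to $\R$. By Lemma~\ref{lem:regular} this manifold contains $\Si_0$. The component of $\Si_0$ is therefore mapped diffeomorphically onto an open interval around $0$. Let $T$ be the upper endpoint, and let $\Si_t$, with graph function $\om_t$, be the section corresponding to $t\in[0,T)$. This is a smooth, strictly increasing foliation.

(i) follows from \eqref{eq:lapse} and \eqref{eq:sign}.

(ii) Suppose that the leaves stay in a compact set. Then $T<\infty$. By monotonicity and Proposition~\ref{prop:compact}, the leaves converge smoothly to an STCMC section $\om_T$ with $\om_T(z_0)=T$. If $\om_T$ were regular, it would belong to the component of $\Si_0$, contrary to the definition of $T$. By Lemma~\ref{lem:regular} it is unstable.

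(iii) We have $\la'(0)>0$. Suppose that $\la'>0$ on $[0,T)$. Then all leaves are stable, and $\la$ is positive and increasing on $(0,T)$. By Proposition~\ref{prop:height} the leaves stay in a compact set, so by (ii) they converge to an unstable section. This contradicts the openness of instability. Hence $\la'$ has a first zero $t_1\in(0,T)$.

(iv) The first claim is part of Proposition~\ref{prop:local}. For the second we argue as in \cite{LS}. Let $\om$ be a $\kappa$-STCMC section in the given region, and let $t_-\le t_+$ be the smallest and largest parameters of leaves which it meets. Lemma~\ref{lem:comp} gives $\la(t_+)\le\kappa\le\la(t_-)$. Since $\la$ is non-decreasing, equality holds, and the same lemma gives $\om=\om_{t_+}$.
\end{proof}

\begin{cor}\label{cor:outermost}
A MOTS $\Si_0$ has a future neighbourhood which is smoothly foliated by $\Si_0$ and STCMC sections with $\la>0$ if and only if it is locally outermost. In that case it is weakly stable.
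\end{cor}

\begin{proof}
If $\mu<0$, then $\cH(\ep\varphi)<0$ for small $\ep>0$. So a locally outermost MOTS is weakly stable, and the foliation of Theorem~\ref{thm:main} must have $\la(t)>0$ for small $t>0$. Conversely, suppose that such a foliation exists. Any section other than $\Si_0$ in the foliated region is touched from above by a leaf with $\la>0$. By Lemma~\ref{lem:comp} it has $|\vec H|^2>0$ at the point of contact.
\end{proof}

\begin{rem}\label{rem:unstable}
An unstable MOTS need not be a leaf of a smooth STCMC foliation. Let $x_1$ be a coordinate function on the round sphere $(\bS^n,\hat g)$, and consider
\[\bar g=-h\,du^2-2\,du\,dr+r^2\hat g,\qquad h=\tfrac2n(r-1)(x_1-n).\]
On the cone $\{u=0,\ r\ge1\}$ we have $\bt=n/r$, $\zeta=0$ and $\theta=nh/(2r)$. So $\{r=1\}$ is a MOTS with $J=2n(-\hat\Delta-n+x_1)$. For $f>0$ we get $\int x_1Jf=2n\int x_1^2f>0$, so $Jf$ is not constant. But the lapse $f$ of a smooth STCMC foliation is positive and has constant $Jf$.
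\end{rem}

\section{The flow between barriers and proof of Theorem~\ref{thm:flow}}

\begin{proof}[Proof of Theorem~\ref{thm:flow}]
With $\beta=\rho/(2\bt)$, the flow \eqref{eq:flow} is the equation
\[\del_t\om=\beta(\om,z)-H(\om).\]
By \eqref{eq:H} it is quasilinear and parabolic, so it has a smooth solution on a maximal time interval. The graph functions $\om^-$ and $\om^+$ of the barriers are a stationary subsolution and supersolution. The differences $\om-\om^\pm$ satisfy linear parabolic inequalities whose coefficients are bounded on compact time intervals. Hence $\om^-\le\om\le\om^+$.

The flow therefore stays in a compact set. Fix an existence time $t_0>0$. For all existence times $t\ge t_0$, Lemma~\ref{lem:grad} applies in coordinate cylinders of a fixed size, with a fixed constant. Schauder theory then bounds all derivatives of $\om$ uniformly for $t\ge t_0$, so the flow exists for all times.

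The speed $\del_t\om$ solves a homogeneous linear parabolic equation. It has a sign initially, and so keeps it. Thus $\om$ converges monotonically, and by the estimates smoothly. The speed converges too, and its limit is zero because $\om$ is bounded. So the limit section satisfies $|\vec H|^2=\rho$.
\end{proof}

\section{The range of curvatures and proof of Theorem~\ref{thm:range}}

\begin{proof}[Proof of Theorem~\ref{thm:range}(i)]
Let $0<\la<\la^*$. There is a section with $|\vec H|^2\ge\la$, and each such section is an upper barrier for the flow with $\rho=\la$ which starts at $\Si_0$. By Theorem~\ref{thm:flow}, this flow converges to a $\la$-STCMC section $\Gamma_\la$ below all of them. By Lemma~\ref{lem:comp}, $\Gamma_\la$ lies strictly above $\Si_0$ and strictly above $\Gamma_\kappa$ for $\kappa<\la$.

Let $\om$ be the graph function of $\Gamma_\la$. If $\mu<0$, then for small $\ep>0$ we have $\om-\ep\varphi>0$ and
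\[\cH(\om-\ep\varphi)=\la-2\ep\bt\mu\varphi+O(\ep^2)>\la.\]
This contradicts the minimality of $\Gamma_\la$. So $\Gamma_\la$ is weakly stable.

As $\kappa\uparrow\la$, Proposition~\ref{prop:compact} shows that $\Gamma_\kappa$ converges smoothly to a $\la$-STCMC section below $\Gamma_\la$. By minimality the limit is $\Gamma_\la$. So for $\kappa$ slightly less than $\la$, the section $\Gamma_\kappa$ belongs to the family $\om_t$ through $\Gamma_\la$ from Proposition~\ref{prop:local}. Let $f=\del_t\om_t>0$ on $\Gamma_\la$, let $c=Jf\ge0$, and put $A(\la)=|\Gamma_\la|$. The first variation of area gives
\begin{equation}\label{eq:A}
\lim_{\kappa\uparrow\la}\frac{\la-\kappa}{A(\la)-A(\kappa)}=\frac{c}{\int_{\Gamma_\la}\bt f}.
\end{equation}
Since $\bt>0$, the function $A$ is increasing, and so it has a finite derivative almost everywhere. At such points $c>0$, and $\Gamma_\la$ is stable.

Let $\bN$ be asymptotically flat. Then $\la^*<\infty$ by \eqref{eq:finite}. If $\la^*=0$, then $\Si_0$ is a $\la^*$-STCMC section. Otherwise, by Propositions~\ref{prop:height} and~\ref{prop:compact}, $\Gamma_\la$ converges to one as $\la\uparrow\la^*$.
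\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:range}(ii)]
Let $0<\la<\la^*$, and let $f$ and $c$ be as above. Since $\nu$ is past-directed, the energy condition gives $\bar G(\bL,\nu)\le0$ and $\overline{\Rc}(\bL,\bL)\ge0$. Also $|\bc|^2\ge\frac12\bt^2$. So by \eqref{eq:L},
\[\frac{c}{2\bt f}=\frac{\cL f}{f}\le-\dv(\nabla\log f+\tau)-|\nabla\log f+\tau|^2+\tfrac12\Sc-\tfrac34\la .\]
Integrating, and using the Cauchy--Schwarz inequality and the Gauss--Bonnet theorem, we get
\[\frac{cA^2}{\int\bt f}\le c\int\frac1{\bt f}\le8\pi-\tfrac32\la A .\]
By \eqref{eq:A}, $A^2\le A'(8\pi-\frac32\la A)$ almost everywhere.

The function $A$ may jump, so we pass to the locally absolutely continuous function
\[a(\la)=|\Si_0|+\int_0^\la A'\le A(\la).\]
It also satisfies $a^2\le a'(8\pi-\frac32\la a)$ almost everywhere. This says that $\sqrt a\,(16\pi-\la a)$ is non-decreasing, and hence at least $16\pi\sqrt{|\Si_0|}$. With $x=\sqrt{|\Si_0|/a}$ we conclude that
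\[\la\,|\Si_0|\le16\pi x^2(1-x)\le\frac{64\pi}{27}.\]
Now let $\la\uparrow\la^*$.

In the Schwarzschild cone of mass $\frac12$ we have $|\Si_0|=4\pi$, and the $r$-slices have $|\vec H|^2=4r^{-2}(1-r^{-1})$. This function has positive derivative on $[1,\frac32)$ and equals $\frac{16}{27}$ at $r=\frac32$. So $\sigma=\la^*=\frac{16}{27}$, and equality holds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:range}(iii)]
Let $\mathcal C$ be the component in question. It suffices to show that $\mathcal C$ is not compact. Indeed, suppose that it is not compact but stays in a compact subset of $\bN$. By Proposition~\ref{prop:compact} it then has a limit point outside $\mathcal Z$, and this is a MOTS different from $\Si_0$.

Let $\mathcal F$ be the set of STCMC sections of the prolonged cone with $\om(z_0)\ge0$. It is locally compact by Proposition~\ref{prop:compact}. The subset $\mathcal Z$ is open in $\mathcal F$. At $\Si_0$ this follows from Corollary~\ref{cor:outermost} and Proposition~\ref{prop:local}. At the other points it holds because they have $\la>0$ and, by Lemma~\ref{lem:comp}, $\om>0$. Suppose that $\mathcal C$ is compact. A compact component of a locally compact Hausdorff space has a compact open neighbourhood. So there is a compact set $\mathcal K$, open in $\mathcal F$, with $\mathcal C\subset\mathcal K\subset\mathcal Z$.

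Write $\cH(\om)=-a^{ij}(\om,z)\hat D_{ij}\om+b(\om,z,d\om)$, and let $X=C^{1,\alpha}(\Si_0)\times\R$. Define
\[\mathcal T_t(\om,\la)=(v,\la+t-\om(z_0)),\]
where $v\in C^{2,\alpha}$ solves
\[-a^{ij}(\om,z)\hat D_{ij}v+v=\om-b(\om,z,d\om)+\la .\]
The fixed points of $\mathcal T_t$ are the $\la$-STCMC sections with $\om(z_0)=t$. This identifies $\mathcal F$ with a subset of $[0,\infty)\times X$. Choose a small bounded open neighbourhood $\mathcal O$ of $\mathcal K$ in $[0,\infty)\times X$ with $\overline{\mathcal O}\cap\mathcal F=\mathcal K$. By Schauder theory, $\mathcal T$ is compact and continuously differentiable on $\overline{\mathcal O}$. So the Leray--Schauder degree of $\mathrm{id}-\mathcal T_t$ on the slice $\mathcal O_t$ does not depend on $t$. It is zero, since $\mathcal O_t$ is empty for large $t$.

The only fixed point in $\mathcal O_0$ is $\Si_0$. There the kernel of $\mathrm{id}-D\mathcal T_0$ equals the kernel of \eqref{eq:deriv}, which is trivial by Lemma~\ref{lem:regular}. So the degree is $\pm1$, a contradiction.
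\end{proof}

\section{Global foliations and proof of Theorem~\ref{thm:global}}

In this section $n=2$, $\hat g$ is the round metric, and $x_1,x_2,x_3$ are the coordinate functions of $\bS^2$. Integrals are taken with respect to $\hat g$.

\subsection{Cones close to the Schwarzschild cone}
On the $r$-slices of the Schwarzschild cone, \eqref{eq:H} gives
\begin{equation}\label{eq:JS}
J=4r^{-3}(-\hat\Delta-2+3r^{-1}).
\end{equation}
All these slices are regular, but the operator in brackets degenerates on the first spherical harmonics as $r\to\infty$. We remove the degeneracy by means of the Kazdan--Warner identity, a familiar device in prescribed curvature problems.

\begin{proof}[Proof of Theorem~\ref{thm:global}(i)]
Extend the coefficients of \eqref{eq:log}, and $r\bt$, smoothly to $r\ge e^{-1}$, keeping their deviation from the Schwarzschild values of order $\ep$ in $C^2$. We look for leaves $\om=e^{t+v}$ with $t\ge0$, $\int v=0$ and $\|v\|_{C^{2,\alpha}}<1$. By \eqref{eq:log}, \eqref{eq:coeff} and \eqref{eq:close},
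\[F(t,v):=\tfrac14e^{2t}\cH(e^{t+v})=K(v)+e^{-t}\big(\mathcal E(t,v)-e^{-3v}\big).\]
Here $K(v)=e^{-2v}(1-\hat\Delta v)$ is the Gauss curvature of $e^{2v}\hat g$. The map $\mathcal E$ is smooth with values in $C^\alpha$. It and its first derivatives in $t$ and $v$ are bounded by $C\ep$, uniformly in $t$.

Let $P$ be the $L^2$ projection which removes the spherical harmonics of degrees $0$ and $1$, and let
\[\Pi_vf=\Big(\int f\,\dv_{\hat g}(e^{2v}\hat\nabla x_i)\Big)_{i=1,2,3}.\]
Then $\Pi_v$ annihilates constants, and $\Pi_vK(v)=0$ by the Kazdan--Warner identity \cite{KaW}. Define
\[\Psi(t,v)=\Big(PF(t,v),\ \Pi_v\big(\mathcal E(t,v)-e^{-3v}\big)\Big)\in PC^\alpha\times\R^3.\]
If $\Psi(t,v)=0$, then $F=c+a\cdot x$ for some $c\in\R$ and $a\in\R^3$, and $\Pi_vF=0$. Hence
\[0=a\cdot\Pi_vF=-\int e^{2v}|\hat\nabla(a\cdot x)|^2.\]
So $a=0$, and $e^{t+v}$ is STCMC.

Let $\Psi_0$ be the map $\Psi$ for $\mathcal E=0$. Then $\Psi_0(t,0)=0$ and
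\[D_v\Psi_0(t,0)f=\Big((-\hat\Delta-2+3e^{-t})Pf,\ -6\int fx\Big).\]
On functions of mean zero this is an isomorphism, and its inverse is bounded uniformly in $t\ge0$. The second derivatives of $\Psi_0$ are uniformly bounded, and $\Psi-\Psi_0$ is $O(\ep)$ in $C^1$. For small $\ep$, the contraction principle gives a unique zero $v_t$ of $\Psi(t,\cdot)$ in a ball of fixed radius, and $\|v_t\|_{C^{2,\alpha}}\le C\ep$. By the implicit function theorem and elliptic regularity, $v_t$ is smooth in $(t,z)$.

Since $\del_t\Psi_0(t,0)=0$, we have $\del_t\Psi(t,v_t)=O(\ep)$. Therefore $|\del_tv_t|\le C\ep<1$. As $\{r=1\}$ is a MOTS, $F(0,0)=0$. This gives $\mathcal E(0,0)=0$ and $\Psi(0,0)=0$, so $v_0=0$. The sections $e^{t+v_t}$ thus start at the MOTS, increase strictly and exhaust $\bN$.
\end{proof}

\subsection{A vacuum cone without a global foliation}
We use the following solution of the characteristic initial value problem, due to Rendall \cite{Ren} and Luk \cite{Luk}; see \cite[Sec.~2]{CC} for a statement which allows generators of infinite length. Consider two affinely parametrised null hypersurfaces issuing from a sphere. Prescribe on them smooth families of metrics which agree on the sphere and satisfy the vacuum Raychaudhuri equation, and prescribe the torsion on the sphere. Then these data are induced by a smooth Lorentzian metric on a neighbourhood, which is vacuum along the hypersurfaces and on their future side.

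Along a vacuum cone, the Codazzi equation and \eqref{eq:var} give
\begin{equation}\label{eq:transport}
\del_r\zeta+\bt\zeta=d\bt-\dv\bc,\qquad
\del_r\theta+\bt\theta=\tfrac12\Sc-\dv\zeta-|\zeta|^2 ,
\end{equation}
where $d$, $\dv$ and $\Sc$ refer to the $r$-slices.

\begin{proof}[Proof of Theorem~\ref{thm:global}(ii)]
\emph{Step 1: the cone.} In stereographic coordinates, $\hat g=(1-x_3)^2|dy|^2$. The field $V=\del/\del y^1$ extends smoothly to $\bS^2$, and $|V|=1-x_3$. A suitable multiple $Y$ of $V\otimes V^\flat-\frac12|V|^2\,\mathrm{id}$ is therefore a smooth, symmetric, trace-free endomorphism with
\[|Y|^2=\frac{24}{R^2(R-1)}(1-x_3)^4.\]
For small $\ell>0$ choose a smooth function $\phi(r)$ with $0\le\phi'\le1$ and
\[\phi=0\ \text{ for }r\le R,\qquad\phi'=1\ \text{ on }[R+\ell^2,R+\ell],\qquad\phi'=0\ \text{ for }r\ge R+2\ell.\]
Define
\[g_r=\Omega^2\,\hat g(e^{\phi Y}\cdot,\cdot),\qquad\del_r^2\Omega=-\tfrac18\phi'^2|Y|^2\Omega,\qquad\Omega=r\ \text{ for }r\le R.\]
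Then $\bt=2\del_r\Omega/\Omega$ and the shear is $\frac12\phi'Y$, so the equation for $\Omega$ is the vacuum Raychaudhuri equation. We have $\del_r\Omega=1+O(\ell)$ everywhere, and hence $\Omega>0$ and $\bt>0$.

On the second null hypersurface through $\{r=1\}$ we prescribe the constant metric $\hat g$, and we prescribe $\zeta=0$ at $r=1$. This yields the spacetime, and $\{r=1\}$ is a MOTS. By \eqref{eq:transport}, the data for $r\le R$ are those of Schwarzschild. The MOTS is stable by \eqref{eq:JS}.

For $r\ge R+2\ell$ the shear vanishes and $\Omega$ is affine in $r$ with positive slope. There \eqref{eq:transport} shows that $\del_r(\Omega^2\zeta)$, and then $\del_r(\Omega^2\theta)$, are bounded together with their angular derivatives. So the cone is asymptotically flat, with $\delta=1$.

\emph{Step 2: for small $\ell$, no STCMC section has $\om\ge R$ and $\max\om=R+\ell$.} On $R\le r\le R+\ell$ the following estimates hold, with any fixed number of angular derivatives and with constants independent of $\ell$:
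\begin{gather*}
g_r=R^2\hat g+O(\ell),\qquad\bc=O(1),\qquad\bt=2r^{-1}-\tfrac14|Y|^2(r-R)+O(\ell^2),\\
\zeta=O(\ell),\qquad\theta=r^{-1}(1-r^{-1})+O(\ell^2).
\end{gather*}
The first line follows from the equation for $\Omega$, because $\int_R^r\phi'^2=r-R+O(\ell^2)$. The second follows by integrating \eqref{eq:transport} and using $\frac12\Sc=r^{-2}+O(\ell)$. By the choice of $Y$,
\[2\theta\bt=\frac{4(R-1)}{R^3}+\frac4{R^3}(m-2)(r-R)+O(\ell^2),\qquad m:=\frac3R\big(1-(1-x_3)^4\big).\]

Suppose that such sections $\om=R+\ell w_\ell$ exist for a sequence $\ell\to0$. Then $w_\ell\ge0$ and $\max w_\ell=1$. By \eqref{eq:H} there are constants $c_\ell$ with
\[-a_\ell^{ij}(w_\ell,z)\hat D_{ij}w_\ell+(m-2)w_\ell=c_\ell+O(\ell)(1+|dw_\ell|^2).\]
Here $a^{ij}_\ell(w,z)=\frac12R^3(\bt g^{ij})(R+\ell w,z)$ is uniformly Lipschitz and converges uniformly to $\hat g^{ij}$. Evaluating the equation at the extrema of $w_\ell$ shows that $c_\ell$ is bounded. By Lemma~\ref{lem:grad}, $w_\ell$ is bounded in $C^1$, and hence in $W^{2,p}$ for every $p<\infty$. A subsequence converges, uniformly and weakly in $W^{2,p}$, to a solution of
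\[-\hat\Delta w-2w+mw=c,\qquad w\ge0,\qquad\max w=1.\]
Multiplying by $x_3$ and integrating gives $\int x_3\,m\,w=0$. But $x_3m>0$ wherever $x_3\ne0$, so this is a contradiction.

\emph{Step 3: conclusion.} Fix $\ell$ as in Step 2, and suppose that $\bN$ is a disjoint union of STCMC sections. Disjoint sections are ordered. Label them $\om_t$, $t\ge1$, so that $\om_t(z_0)=t$. For each $z$, the map $t\mapsto\om_t(z)$ is an increasing bijection of $[1,\infty)$. So $\om_1\equiv1$, and by Dini's theorem $t\mapsto\om_t$ is continuous in $C^0$.

The slices $\{r=t\}$ with $1\le t\le R$ are regular by \eqref{eq:JS}. By Proposition~\ref{prop:local}, the closed set $\{t\in[1,R]\colon\om_t\equiv t\}$ is also open in $[1,R]$. Hence $\om_R\equiv R$. By continuity, some later leaf has $\om_t\ge R$ and $\max\om_t=R+\ell$. This contradicts Step 2.
\end{proof}

\end{document}
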